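\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\Mnd{\mathsf{Mnd}}
\def\Wdl{\mathsf{Wdl}}
\def\cK{\mathcal K}
\def\ocK{\overline{\mathcal K}}
\def\ol{\overline\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title[On the associativity of weak wreath products]
{On central idempotents and the associativity of weak wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\"ohm's theorem on the iteration of weak wreath
products. It concerns the 2-category $\Wdl^{(n)}(\ocK)$ of $n+1$ monads in
the local idempotent closure of an arbitrary 2-category $\cK$, linked by weak
distributive laws which satisfy the Yang-Baxter equation. The theorem says
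that the weak wreath products of neighbouring monads define 2-functors
$\Wdl^{(n)}(\ocK)\to\Wdl^{(n-1)}(\ocK)$, whose $n$-fold composites all agree.
The axioms not involving units yield an associative product without unit. For
this product, the units of the monads, multiplied in decreasing order, form a
central idempotent. Cutting down by such idempotents, we construct the weak
wreath products of all blocks of monads at once, without choosing any
bracketing.
\end{abstract}
\maketitle

\section*{Introduction}

A distributive law \cite{Beck} is a monad in the 2-category $\Mnd(\cK)$ of
monads in a 2-category $\cK$, and the composite monad that it induces is given
by the multiplication of the 2-monad $\Mnd$, see \cite{Str:formal}. This
explains the result of Eugenia Cheng \cite{Cheng} that any finite sequence of
monads can be composed associatively, if they are linked by distributive laws
satisfying the Yang-Baxter equation. (For algebras, see also \cite{JLPV}.) The
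explanation does not carry over to the weak distributive laws of Stefaan
Caenepeel and Erwin De Groot \cite{CaDG} and Ross Street \cite{Str:weak}. For
these, the composite monad, called the weak wreath product, lives only on the
image of an idempotent.

Nevertheless, Gabriella B\"ohm proved in \cite[Theorems 2.6 and 2.10]{Bohm}
that the weak wreath product can be iterated, 2-functorially and
associatively. Her argument starts from a list of identities between auxiliary
idempotents on a product of three monads. With their help the composite laws,
their morphisms and their Yang-Baxter equations are checked by separate
diagram chases. Three further lemmas compute the product for one bracketing
and compare the idempotents arising from different ones. Later, the case of
three factors was studied for weak crossed products in monoidal categories in
\cite{FGR:iterated}, and by string diagrams, for a different notion of weak
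distributive law, in \cite{Goy}. Both papers proceed by direct verification.
We know of no earlier proof of the full theorem other than that in
\cite{Bohm}.

The purpose of this note is to derive the full theorem from one observation.
If the units are disregarded, then the monads $s_0,\dots,s_n$ have an
associative product $*$, for the same reason as in the classical case. The
weak unit axioms then imply, in a few lines, that
$$
\eta_n*\dots*\eta_1*\eta_0
$$
is a {\em central idempotent which absorbs each unit $\eta_i$}. The iterated
weak wreath product is the part cut out by this idempotent. It inherits
associativity, the laws between such products inherit multiplicativity and the
Yang-Baxter equation, and any idempotent met in an intermediate step is
absorbed. So no bracketings have to be compared.

In Section \ref{sec:prelim} we collect the definitions. In Section
\ref{sec:central} we construct the product $*$ and prove the above
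observation. In Section \ref{sec:blocks} we use it to associate a 2-functor to
each sequence of blocks of monads, and deduce the theorem. No result of
\cite{Bohm} is used, and the weak wreath product of two monads is obtained
along the way.

Two of our tools are well known. Lemma \ref{lem:normal} is an instance of
Newman's confluence argument \cite{Newman}, which was applied to the
composition of monads by Dexter Kozen \cite{Kozen}; for iterated distributive
laws in the setting of rewriting see \cite[Appendix C.3]{Poly}. The passage
from a non-unital product to a unital one by means of a central idempotent is
the method of {\em preunits} of \cite{CaDG}, developed in \cite{FGR:preunit}
and used also in \cite{FGR:iterated}. The decreasing product of the units
itself occurs in \cite[Lemma 2.9]{Bohm}, in the formula for the unit of the
iterated product. What we add is the direct proof of its centrality before any
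weak wreath product is formed, and the deduction of the theorem from this.

\section{Preliminaries on weak wreath products}\label{sec:prelim}

This section contains the definitions needed to state the theorem. Horizontal
composition is written as juxtaposition. Vertical composition is written as a
dot, which binds less tightly. The symbol of a 1-cell also stands for its
identity 2-cell.

\begin{para}{\bf Images of idempotents.}\label{par:closure}
Let $\cK$ be any 2-category. Its {\em local idempotent closure} $\ocK$ has the
same 0-cells. A 1-cell of $\ocK$ is a pair $(v,\overline v)$, where
$\overline v:v\to v$ is an idempotent 2-cell of $\cK$. A 2-cell
$(v,\overline v)\to(u,\overline u)$ is a 2-cell $\omega:v\to u$ with
$\overline u.\omega=\omega=\omega.\overline v$. The compositions come from
$\cK$.

From now on we work in $\ocK$. If $p$ is an idempotent 2-cell on a 1-cell
$x=(v,\overline v)$ of $\ocK$, we write $(x,p)$ for the 1-cell $(v,p)$ of
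$\ocK$. Its identity 2-cell is $p$, and the 2-cells $(x,p)\to(y,q)$ are the
2-cells $f:x\to y$ with $q.f=f=f.p$. There are strict equalities $(x,x)=x$,
$(x,p)(y,q)=(xy,pq)$ and $((x,p),p')=(x,p')$.
\end{para}

\begin{para}{\bf Weak distributive laws.}
Let $(s,\mu_s,\eta_s)$ and $(t,\mu_t,\eta_t)$ be monads on the same 0-cell.
Following \cite{CaDG,Str:weak}, a 2-cell $\lambda:ts\to st$ is a {\em weak
distributive law} if
\begin{align}
\lambda.\mu_ts&=s\mu_t.\lambda t.t\lambda,&
\lambda.t\mu_s&=\mu_st.s\lambda.\lambda s,\label{eq:mult}\\
\lambda.\eta_ts&=\mu_st.s\lambda.s\eta_t\eta_s,&
\lambda.t\eta_s&=s\mu_t.\lambda t.\eta_t\eta_st.\label{eq:unit}
\end{align}
We put $\ol:=s\mu_t.\lambda t.\eta_tst:st\to st$.
\end{para}

\begin{para}{\bf The 2-category $\Wdl^{(n)}(\ocK)$.}
This is defined in \cite[Paragraph 2.1]{Bohm}, for $n\geq0$. A 0-cell consists
of monads $(s_i,\mu_i,\eta_i)$, $0\leq i\leq n$, on a 0-cell $A$ of $\ocK$,
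and weak distributive laws $\lambda_{i,j}:s_js_i\to s_is_j$, $i<j$, satisfying
the Yang-Baxter equation
\begin{equation}\label{eq:YB}
\lambda_{i,j}s_k.s_j\lambda_{i,k}.\lambda_{j,k}s_i=
s_i\lambda_{j,k}.\lambda_{i,k}s_j.s_k\lambda_{i,j}\qquad(i<j<k).
\end{equation}
A 1-cell from this 0-cell to another one, whose data are primed, consists of a
1-cell $v:A\to A'$ and 2-cells $\xi_i:s'_iv\to vs_i$ such that
\begin{gather}
\xi_i.\eta'_iv=v\eta_i,\qquad
\xi_i.\mu'_iv=v\mu_i.\xi_is_i.s'_i\xi_i,\label{eq:mor}\\
v\ol_{i,j}.\xi_is_j.s'_i\xi_j.\lambda'_{i,j}v=
v\lambda_{i,j}.\xi_js_i.s'_j\xi_i\qquad(i<j).\label{eq:morlaw}
\end{gather}
Its composite with a subsequent 1-cell $(v',\xi'_i)$ is
$(v'v,\,v'\xi_i.\xi'_iv)$. A 2-cell $(v,\xi_i)\to(\tilde v,\tilde\xi_i)$ is a
2-cell $\omega:v\to\tilde v$ with
$\omega s_i.\xi_i=\tilde\xi_i.s'_i\omega$ for all $i$; these are composed as
in $\ocK$. In particular, $\Wdl^{(0)}(\ocK)=\Mnd(\ocK)$.
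\end{para}

\begin{para}{\bf The weak wreath product of two neighbours.}\label{par:Ck}
Let $1\leq k\leq n$, and write $a=k-1$ and $b=k$. The operation $C_k$ of
\cite[Theorem 2.6]{Bohm} replaces the monads $s_a$ and $s_b$ in a 0-cell by
$(s_as_b,\ol_{a,b})$, with the multiplication and unit
\begin{equation}\label{eq:Cmonad}
\mu_a\mu_b.s_a\lambda_{a,b}s_b\qquad\text{and}\qquad
\lambda_{a,b}.\eta_b\eta_a.
\end{equation}
This is linked to $s_j$ for $j>b$, and to $s_i$ for $i<a$, by
\begin{equation}\label{eq:Claws}
s_a\lambda_{b,j}.\lambda_{a,j}s_b.s_j\ol_{a,b}\qquad\text{and}\qquad
\lambda_{i,a}s_b.s_a\lambda_{i,b}.\ol_{a,b}s_i,
\end{equation}
respectively. In a 1-cell, $C_k$ replaces $\xi_a$ and $\xi_b$ by
\begin{equation}\label{eq:Cmor}
v\ol_{a,b}.\xi_as_b.s'_a\xi_b.
\end{equation}
All other data, and the 2-cells, are left unchanged. For the moment these are
only formulae. That they define cells of $\Wdl^{(n-1)}(\ocK)$ is part of what
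has to be proved.
\end{para}

\section{Normal forms and central idempotents}\label{sec:central}

In this section we fix a 0-cell of $\Wdl^{(n)}(\ocK)$. We use the axioms
without units to define an associative product, and the remaining axioms to
find central idempotents for it.

For a word $w=i_1\dots i_r$ in the letters $0,\dots,n$, put
$s_w:=s_{i_1}\dots s_{i_r}$; for the empty word this is $1_A$. A subset of
$\{0,\dots,n\}$ is identified with the word listing its elements in increasing
order, and $|w|$ denotes the set of letters of $w$. We write $I<J$ if every
element of $I$ is less than every element of $J$; then $s_Is_J=s_{I\cup J}$.

A {\em step} replaces two adjacent letters $ii$ of a word by $i$, or two
adjacent letters $ji$, with $j>i$, by $ij$. Its {\em value} is the
corresponding whiskering of $\mu_i$ or of $\lambda_{i,j}$. A {\em reduction}
of $w$ is a sequence of steps leading from $w$ to $|w|$, and its value is the
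composite of the values of its steps.

\begin{lemma}\label{lem:normal}
Every word $w$ has a reduction, and all of its reductions have the same value
$\rho_w:s_w\to s_{|w|}$.
\end{lemma}

\begin{proof}
A step preserves the set of letters of $w=i_1\dots i_r$ and lowers the number
of pairs $c<d$ with $i_c\geq i_d$. Only strictly increasing words admit no
step, so reductions exist.

For uniqueness we use induction on the same number. Two different steps from
$w$ can always be continued to sequences with the same end and the same value.
If they act on disjoint pairs of letters, this is the interchange law.
Otherwise they act within three adjacent letters $kji$ with $k\geq j\geq i$.
Then it is the associativity of $\mu_i$ if $k=j=i$, one of the equations
\eqref{eq:mult} if $k=j>i$ or $k>j=i$, and \eqref{eq:YB} if $k>j>i$. Thus any
two first steps begin some reductions of equal value. By the induction
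hypothesis, the value of a reduction of $w$ depends only on its first step.
\end{proof}

\begin{para}{\bf An associative product.}
For 2-cells $f:x\to s_I$ and $g:y\to s_J$, where the subsets $I$ and $J$ are
regarded as part of the data, define
$$
f*g:=\rho_{IJ}.fg\ :\ xy\to s_{I\cup J}.
$$
This product is associative: by Lemma \ref{lem:normal}, every bracketing of
$f_1*\dots*f_r$ is equal to $\rho_{I_1\dots I_r}.(f_1\dots f_r)$. Directly
from the definition,
$$
(f.f')*(g.g')=(f*g).f'g',\qquad\text{and}\qquad f*g=fg\quad\text{if }I<J.
$$
We use these rules without mention. For $f:x\to s_k$ and $i<k<j$, the
unitality of $s_k$ and the axioms \eqref{eq:unit}, precomposed with $f$, read
\begin{equation}\label{eq:rules}
\eta_k*f=f=f*\eta_k,\qquad
\eta_j*f=f*\eta_j*\eta_k,\qquad
f*\eta_i=\eta_k*\eta_i*f.
\end{equation}
For $I=\{i_1<\dots<i_r\}$ we put
$$
e_I:=\eta_{i_r}*\dots*\eta_{i_1}\ :\ 1_A\to s_I,
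$$
the empty product being the identity of $1_A$. Thus $e_J*e_I=e_{I\cup J}$
whenever $I<J$.
\end{para}

\begin{lemma}\label{lem:central}
For all $J\subseteq I$ and $f:x\to s_J$,
$$
f*e_I=e_I*f\qquad\text{and}\qquad e_J*e_I=e_I.
$$
\end{lemma}

\begin{proof}
First let $J=\{k\}$. For any product $a$ of units $\eta_j$ with $j>k$, and any
product $b$ of units $\eta_i$ with $i<k$, we have
$$
a*f=f*a*\eta_k\qquad\text{and}\qquad f*b=\eta_k*b*f.
$$
Indeed, the first equality holds for the empty product. If it holds for $a$
and all $f$, then it holds in particular for $f=\eta_k$, so by
\eqref{eq:rules}
$$
\eta_j*a*f=\eta_j*f*a*\eta_k=f*\eta_j*(\eta_k*a*\eta_k)=f*\eta_j*a*\eta_k.
$$
The second equality is proved by the mirror image of this induction. Now $e_I$
is of the form $a*\eta_k*b$, whence
$$
f*e_I=f*a*\eta_k*b=a*f*b=a*\eta_k*b*f=e_I*f.
$$
For $f=\eta_k$ the middle term is $e_I$, so that $\eta_k*e_I=e_I$.

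For general $J$, the 2-cell $e_J$ is a product of units $\eta_k$, and the
identity 2-cell $s_J$ is a product of identity 2-cells $s_k$, with $k\in I$.
Hence $e_J*e_I=e_I$ and $s_J*e_I=e_I*s_J$. It remains to precompose the last
equality with $f$.
\end{proof}

\section{Products of blocks and the associativity theorem}\label{sec:blocks}

Throughout this section, $I_0<\dots<I_m$ are non-empty subsets of
$\{0,\dots,n\}$, called {\em blocks}. We construct a 2-functor
$\Wdl^{(n)}(\ocK)\to\Wdl^{(m)}(\ocK)$ which multiplies together the monads in
each block. Then we show that applying $C_k$ amounts to uniting two
neighbouring blocks.

\begin{para}{\bf The product of a block.}
Given a 0-cell of $\Wdl^{(n)}(\ocK)$ and a subset $I$, put
$$
p_I:=s_I*e_I=e_I*s_I\ :\ s_I\to s_I.
$$
Then $p_I.f=f*e_I$ for all $f:x\to s_I$, so $p_I$ is idempotent by Lemma
\ref{lem:central}. For non-empty $I$, and for non-empty $J>I$, define
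$$
t_I:=(s_I,p_I),\qquad \mu_I:=p_I*p_I,\qquad \lambda_{I,J}:=p_J*p_I.
$$
\end{para}

\begin{lemma}\label{lem:objects}
As $I<J$ run through the blocks, $(t_I,\mu_I,e_I)$ and $\lambda_{I,J}$ form a
0-cell of $\Wdl^{(m)}(\ocK)$, with $\ol_{I,J}=p_{I\cup J}$. In this 0-cell,
every reduction of a word $J_1\dots J_r$ of blocks has the value
\begin{equation}\label{eq:restrict}
p_{J_1}*\dots*p_{J_r}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:central}, $p_I.e_I=e_I$ and $p_I.\mu_I=\mu_I$. Moreover,
$p_Ip_J=e_I*s_{I\cup J}*e_J$, while
$\lambda_{I,J}=s_J*e_{I\cup J}*s_I$ has a factor which absorbs $e_I$ and
$e_J$. Hence
$$
p_Ip_J.\lambda_{I,J}=e_I*\lambda_{I,J}*e_J=\lambda_{I,J}.
$$
Therefore $e_I$ is a 2-cell $1_A\to t_I$, and $\mu_I=\rho_{II}.p_Ip_I$ and
$\lambda_{I,J}=\rho_{JI}.p_Jp_I$ are 2-cells fitting into commutative squares
$$
\xymatrix@C=40pt{
t_It_I\ar[r]^-{\mu_I}\ar[d]_-{p_Ip_I}&t_I\ar[d]^-{p_I}&
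t_Jt_I\ar[r]^-{\lambda_{I,J}}\ar[d]_-{p_Jp_I}&t_It_J\ar[d]^-{p_Ip_J}\\
s_Is_I\ar[r]_-{\rho_{II}}&s_I&
s_Js_I\ar[r]_-{\rho_{JI}}&s_Is_J.}
$$
Paste these squares along a reduction of a word $J_1\dots J_r$ of blocks. The
bottom row is $\rho_{J_1\dots J_r}$ by Lemma \ref{lem:normal}, so the top row
is \eqref{eq:restrict}.

Associativity, \eqref{eq:mult} and \eqref{eq:YB} each equate the values of two
reductions of one word, so they hold. By \eqref{eq:restrict}, the unitality of
$t_I$ and the axioms \eqref{eq:unit} read
$$
e_I*p_I=p_I=p_I*e_I,\qquad e_J*p_I=p_I*e_J*e_I,\qquad p_J*e_I=e_J*e_I*p_J.
$$
These hold by Lemma \ref{lem:central}, the common values being $s_I*e_I$,
$s_I*e_{I\cup J}$ and $s_J*e_{I\cup J}$. In the same way,
$\ol_{I,J}=e_J*p_I*p_J=e_{I\cup J}*s_I*s_J*e_J=p_{I\cup J}$.
\end{proof}

Now let $(v,\xi_i)$ be a 1-cell of $\Wdl^{(n)}(\ocK)$. For a word $w$, let
$\xi_w:s'_wv\to vs_w$ move the letters across $v$ one by one; that is,
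$\xi_\emptyset=v$ and $\xi_{wu}=\xi_ws_u.s'_w\xi_u$. Fix a subset $I$, and
consider the 1-cells $s'_wvs_u$, where $w$ and $u$ have their letters in $I$.
A 2-cell between them is called {\em $I$-structural} if it is a composite of
whiskerings of the 2-cells
$\mu_i,\eta_i,\lambda_{i,j},\mu'_i,\eta'_i,\lambda'_{i,j}$ and $\xi_i$, with
$i,j\in I$.

\begin{lemma}\label{lem:coherence}
For an $I$-structural 2-cell $f:s'_wv\to vs_I$, the composite $vp_I.f$ depends
only on $w$ and not on $f$.
\end{lemma}

\begin{proof}
All letters in this proof belong to $I$. Put $\pi_w:=\rho_w*e_I:s_w\to s_I$.
If $h:s_w\to s_z$ is a whiskering of $\mu_i$, $\lambda_{i,j}$ or $\eta_i$,
then
\begin{equation}\label{eq:pi}
\pi_z.h=\pi_w.
\end{equation}
For $\mu_i$ and $\lambda_{i,j}$ this is Lemma \ref{lem:normal}. For
$h=s_a\eta_is_b$ it says that $\rho_a*\eta_i*\rho_b*e_I=\rho_a*\rho_b*e_I$,
which holds by Lemma \ref{lem:central}. So \eqref{eq:pi} holds also for
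composites of such 2-cells, such as the whiskerings of $\ol_{i,j}$.

We claim that the 2-cells
$$
\Phi_{w,u}:=v\pi_{wu}.\xi_ws_u\ :\ s'_wvs_u\to vs_I
$$
satisfy $\Phi_{z,y}.f=\Phi_{w,u}$ for every $I$-structural
$f:s'_wvs_u\to s'_zvs_y$. It suffices to treat a single whiskering. For
$\xi_i$ the claim holds by the definition of $\xi_w$. For $\mu_i$, $\eta_i$
and $\lambda_{i,j}$ it holds by interchange and \eqref{eq:pi}. There remains
$f=h'vs_u$, where $h':s'_w\to s'_z$ is a whiskering of $\mu'_i$, $\eta'_i$ or
$\lambda'_{i,j}$. Let $h:s_w\to s_z$ be its unprimed counterpart. By
\eqref{eq:mor} or \eqref{eq:morlaw},
$$
vg.\xi_z.h'v=vh.\xi_w,
$$
where $g$ is an identity or a whiskering of $\ol_{i,j}$. Whisker this equality
with $s_u$ and compose it with $v\pi_{zu}$. By \eqref{eq:pi} both $g$ and $h$
disappear, which proves the claim.

For $f$ as in the statement we obtain
$vp_I.f=\Phi_{\emptyset,I}.f=\Phi_{w,\emptyset}$.
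\end{proof}

\begin{lemma}\label{lem:functor}
There is a 2-functor
$$
W_{I_0,\dots,I_m}:\Wdl^{(n)}(\ocK)\to\Wdl^{(m)}(\ocK)
$$
which acts on 0-cells as in Lemma \ref{lem:objects}, sends a 1-cell
$(v,\xi_i)$ to $(v,\zeta_I)$ with $\zeta_I:=vp_I.\xi_I$, and leaves the
2-cells unchanged. Moreover, for blocks $I<J$,
\begin{equation}\label{eq:zeta}
v\ol_{I,J}.\zeta_It_J.t'_I\zeta_J=\zeta_{I\cup J}.
\end{equation}
\end{lemma}

\begin{proof}
In each of the equations
$$
\zeta_I.p'_Iv=\zeta_I,\qquad \zeta_I.e'_Iv=ve_I,\qquad
\zeta_I.\mu'_Iv=v\mu_I.\zeta_It_I.t'_I\zeta_I,
$$
both sides are $I$-structural and unchanged by composition with $vp_I$. So
these equations hold by Lemma \ref{lem:coherence}. The same argument, with
$I\cup J$ in place of $I$, proves \eqref{eq:zeta} and
$$
v\ol_{I,J}.\zeta_It_J.t'_I\zeta_J.\lambda'_{I,J}v=
v\lambda_{I,J}.\zeta_Jt_I.t'_J\zeta_I.
$$
Thus the $\zeta_I$ are 2-cells $t'_Iv\to vt_I$ satisfying \eqref{eq:mor} and
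\eqref{eq:morlaw}.

For an identity 1-cell, $\zeta_I=p_I$ is the identity of $t_I$. The composite
of $(v,\xi_i)$ and $(v',\xi'_i)$ is sent to $v'v$ together with
$$
v'vp_I.v'\xi_I.\xi'_Iv=v'\zeta_I.\xi'_Iv=
v'\zeta_I.v'p'_Iv.\xi'_Iv=v'\zeta_I.\zeta'_Iv,
$$
which is the composite of the images. Finally, a 2-cell $\omega$ satisfies
$\omega s_I.\xi_I=\tilde\xi_I.s'_I\omega$. Composing with $\tilde vp_I$, and
using $\tilde\zeta_I.p'_I\tilde v=\tilde\zeta_I$, we get
$\omega t_I.\zeta_I=\tilde\zeta_I.t'_I\omega$. The compositions of 2-cells are
those of $\ocK$ on both sides.
\end{proof}

\begin{theorem}[B\"ohm]\label{thm:main}
Let $\cK$ be any 2-category and $n\geq1$. For $1\leq k\leq n$, the formulae of
Paragraph \ref{par:Ck} define a 2-functor
$C_k:\Wdl^{(n)}(\ocK)\to\Wdl^{(n-1)}(\ocK)$. The composite
$$
C_{k_1}C_{k_2}\dots C_{k_n}:\Wdl^{(n)}(\ocK)\to\Mnd(\ocK)
$$
is the same for all choices of $k_i\in\{1,\dots,i\}$: it is the 2-functor
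$W_{\{0,\dots,n\}}$ belonging to a single block.
\end{theorem}

\begin{proof}
We show that, for any blocks and $1\leq k\leq m$,
\begin{equation}\label{eq:merge}
C_k\,W_{I_0,\dots,I_m}=W_{I_0,\dots,I_{k-1}\cup I_k,\dots,I_m}.
\end{equation}
Write $I=I_{k-1}$, $J=I_k$ and $U=I\cup J$. By Lemma \ref{lem:objects},
$\ol_{I,J}=p_U$. Hence $p_Ip_J.p_U=p_U$ and $(t_It_J,\ol_{I,J})=t_U$. By
\eqref{eq:restrict} and Lemma \ref{lem:central}, the multiplication and the
unit in \eqref{eq:Cmonad} become
$$
p_I*p_J*p_I*p_J=s_U*s_U*e_U=\mu_U\qquad\text{and}\qquad e_J*e_I=e_U.
$$
For blocks $L>J$ and $H<I$, the 2-cells \eqref{eq:Claws} become
\begin{align*}
(p_L*p_I*p_J).p_Lp_U&=p_L*p_U=\lambda_{U,L},\\
(p_I*p_J*p_H).p_Up_H&=p_U*p_H=\lambda_{H,U}.
\end{align*}
By \eqref{eq:zeta}, the 2-cell \eqref{eq:Cmor} becomes $\zeta_U$. This proves
\eqref{eq:merge}.

Since $e_{\{i\}}=\eta_i$ and $p_{\{i\}}=s_i$, the 2-functor
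$W_{\{0\},\dots,\{n\}}$ is the identity. So by \eqref{eq:merge}, $C_k$ is one
of the 2-functors of Lemma \ref{lem:functor}. Each further factor $C_{k_i}$
unites two more blocks, and after $n$ factors only the block $\{0,\dots,n\}$
is left.
\end{proof}

\begin{para}{\bf Explicit formulae.}
Put $N=\{0,\dots,n\}$. By Theorem \ref{thm:main}, the iterated weak wreath
product is $(s_0\dots s_n,p_N)$, with multiplication $p_N.\rho_{NN}$ and unit
$e_N$, and a 1-cell $(v,\xi_i)$ induces the monad morphism $(v,vp_N.\xi_N)$.
The factorization
$$
p_N=(\eta_n*s_N).(\eta_{n-1}*s_N).\ \cdots\ .(\eta_1*s_N)
$$
identifies $p_N$ with the idempotent of \cite[Lemma 2.7]{Bohm}. If every
$\lambda_{i,j}$ is a distributive law in Beck's sense, then the 2-cells
$\ol_{i,j}$ are identities, and \eqref{eq:Cmonad}--\eqref{eq:Cmor} are the
usual formulae for composite monads, laws and morphisms. Thus the $C_k$ extend
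the $n$ 2-functors $\Mnd^{n+1}(\ocK)\to\Mnd^n(\ocK)$ given by the
multiplication of $\Mnd$.
\end{para}

\begin{para}{\bf When idempotents split in $\cK$.}
The inclusion $\cK\to\ocK$, $v\mapsto(v,v)$, is bijective on 0-cells and
locally fully faithful. If the idempotent 2-cells of $\cK$ split, then every
1-cell of $\ocK$ is isomorphic to one in its image. All of our structures can
be transported along invertible 2-cells, so the induced 2-functors
$\Wdl^{(n)}(\cK)\to\Wdl^{(n)}(\ocK)$ are biequivalences. As in
\cite[Paragraph 2.11]{Bohm}, the $C_k$ then yield pseudofunctors
$\Wdl^{(n)}(\cK)\to\Wdl^{(n-1)}(\cK)$, and by Theorem \ref{thm:main} their
$n$-fold composites are pseudonaturally equivalent.
\end{para}

\begin{thebibliography}{99}

\bibitem{Poly}
D. Ara, A. Burroni, Y. Guiraud, P. Malbos, F. M\'etayer and S. Mimram,
{\em Polygraphs: from rewriting to higher categories}.
arXiv:2312.00429.

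\bibitem{Beck}
J. Beck,
{\em Distributive laws}.
In: Seminar on triples and categorical homology theory, Lecture Notes in Math.
80, Springer, 1969, 119--140.

\bibitem{Bohm}
G. B\"ohm,
{\em On the iteration of weak wreath products}.
Theory Appl. Categ. 26 (2012), no. 2, 30--59. Statements are numbered as in
arXiv:1110.0652v2.

\bibitem{CaDG}
S. Caenepeel and E. De Groot,
{\em Modules over weak entwining structures}.
In: New trends in Hopf algebra theory, Contemp. Math. 267, Amer. Math. Soc.,
2000.

\bibitem{Cheng}
E. Cheng,
{\em Iterated distributive laws}.
Math. Proc. Cambridge Philos. Soc. 150 (2011), 459--487.

\bibitem{FGR:preunit}
J.M. Fern\'andez Vilaboa, R. Gonz\'alez Rodr\'{\i}guez and A.B.
Rodr\'{\i}guez Raposo,
{\em Preunits and weak crossed products}.
J. Pure Appl. Algebra 213 (2009), 2244--2261.

\bibitem{FGR:iterated}
J.M. Fern\'andez Vilaboa, R. Gonz\'alez Rodr\'{\i}guez and A.B.
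Rodr\'{\i}guez Raposo,
{\em Iterated weak crossed products}.
arXiv:1503.01585.

\bibitem{Goy}
A. Goy,
{\em Weakening and iterating laws using string diagrams}.
Electron. Notes Theor. Inform. Comput. Sci. 1 (2023), Proceedings of MFPS
XXXVIII; arXiv:2205.03640.

\bibitem{JLPV}
P. Jara Mart\'{\i}nez, J. L\'opez Pe\~na, F. Panaite and F. Van Oystaeyen,
{\em On iterated twisted tensor products of algebras}.
arXiv:math/0511280.

\bibitem{Kozen}
D. Kozen,
{\em Natural transformations as rewrite rules and monad composition}.
Log. Methods Comput. Sci. 15 (2019), no. 1; arXiv:1612.07273.

\bibitem{Newman}
M.H.A. Newman,
{\em On theories with a combinatorial definition of ``equivalence''}.
Ann. of Math. 43 (1942), 223--243.

\bibitem{Str:formal}
R. Street,
{\em The formal theory of monads}.
J. Pure Appl. Algebra 2 (1972), 149--168.

\bibitem{Str:weak}
R. Street,
{\em Weak distributive laws}.
Theory Appl. Categ. 22 (2009), 313--320.

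\end{thebibliography}
\end{document}
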